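# Geometric intersection graphs: deterministic algorithms in sublinear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Inamdar and Saurabh showed that many NP-hard problems on intersection graphs of $n$ similarly sized fat objects in $\mathbb R^d$ can be solved in time $2^{O(n^{1-1/d})}$ and polynomial space. Their algorithms for connectivity problems are randomized, their algorithms for cycle problems need the objects as input, and they left Connected Dominating Set open. We solve all of these problems, including Connected Dominating Set, deterministically, from the graph alone, in the same time and with only $O(n^{1-1/d})$ bits of work space. We also compute their weighted treedepth decomposition in polynomial time instead of time $2^{O(n^{1-1/d})}$.

## 1. Introduction

Fix $d\ge2$ and $\beta\ge1$. Let $\mathcal G(d,\beta)$ be the class of intersection graphs of sets $O_v\subseteq\mathbb R^d$ that satisfy $B(c_v,1)\subseteq O_v\subseteq B(c_v,\beta)$ for some points $c_v$. After scaling, every family of similarly sized fat objects has this form. The objects need not be convex or connected.

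A *$\kappa$-partition* of a graph $G$ is a partition $\mathcal P=(V_1,\dots,V_m)$ of its vertices into connected parts, each a union of at most $\kappa$ cliques. Contracting the parts gives the graph $G_{\mathcal P}$, in which node $i$ has weight $\log(1+|V_i|)$. A *treedepth decomposition* is a rooted forest on the nodes such that every edge joins an ancestor to a descendant. Its *weighted depth* is the largest weight of a root-to-leaf path.

### Previous results

De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden [2] gave $2^{O(n^{1-1/d})}$-time algorithms for many problems on $\mathcal G(d,\beta)$. Their framework uses superpolynomial space.

Fomin, Golovach, Inamdar and Saurabh [1, Theorem 1] compute a treedepth decomposition of $G_{\mathcal P}$ of weighted depth $O(n^{1-1/d})$ in time $2^{O(n^{1-1/d})}$ and polynomial space. Within the same bounds they obtain:

- deterministic algorithms for Independent Set and $r$-Dominating Set;
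- randomized algorithms for Steiner Tree, Connected Vertex Cover, Feedback Vertex Set and (Connected) Odd Cycle Transversal;
- randomized algorithms for Cycle Cover, Hamiltonian Cycle and Hamiltonian Path, given the geometric representation.

They leave Connected Dominating Set open and raise the issue of derandomization.

Marin, Raymond and Watrigant [3] removed the need for a representation for Hamiltonian Cycle and Path, using dynamic programming in superpolynomial space. Nederlof, Pilipczuk, Swennenhuis and Węgrzycki [4] gave a deterministic $2^{O(\sqrt n)}$-time, polynomial-space algorithm for Hamiltonian Cycle on minor-free graphs. The recent polynomial-space algorithms in [5, 6] are parameterized by ordinary treedepth, which can be $n$ on our graphs.

### New results

Space means the number of bits on the work tapes of a Turing machine with read-only input.

**Theorem 1.** Fix $d\ge 2$, $\beta\geq 1$ and $r\ge1$. For $n$-vertex graphs in $\mathcal G(d,\beta)$, given without a representation, each of the following problems has a **deterministic** algorithm that uses **$O(n^{1-1/d})$ bits of space** and time $2^{O(n^{1-1/d})}$:

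1. Independent Set and Steiner Tree;
2. Vertex Cover, Feedback Vertex Set, Odd Cycle Transversal and $r$-Dominating Set;
3. the connected version of each problem in item 2, in particular **Connected Dominating Set**;
4. Cycle Cover (partition the vertices into as few cycles as possible), Hamiltonian Cycle and Hamiltonian Path.

The algorithms return the optimum value or the yes/no answer. For items 1–3, an optimal vertex set can be found in the same time with $O(n)$ bits.

**Theorem 2.** Let $G\in\mathcal G(d,\beta)$, and let $\mathcal P$ be a $\kappa$-partition for which $\kappa$ and the maximum degree of $G_{\mathcal P}$ are bounded by constants. Given $G$ and $\mathcal P$, without a representation, a treedepth decomposition of $G_{\mathcal P}$ of weighted depth $O(n^{1-1/d})$ can be computed deterministically in **polynomial time**.

A suitable $\mathcal P$ can itself be found in polynomial time. Taking root-to-leaf paths as bags, Theorem 2 also gives the weighted tree decomposition of [2] in polynomial time.

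Theorem 1 settles both questions left by [1]. It does not improve the running time. However, space $s\ge\log n$ implies time $2^{O(s)}$, so any further asymptotic improvement in space would give time $2^{o(n^{1-1/d})}$. To my knowledge this is open even with unlimited memory, despite the recently announced refutations of the Exponential Time Hypothesis [7, 8].

The exponent $1-1/d$ is also optimal under a hypothesis that those results leave standing. The reductions of [2] turn a 3-CNF formula with $M$ clauses into instances with $O(M^{d/(d-1)})$ vertices of, for example, Independent Set, Connected Dominating Set and Hamiltonian Cycle. Space $O(n^{1-1/d-\varepsilon})$ for one of these would therefore refute the Satisfiability Hypothesis, which excludes time $2^{L^{1-\Omega(1)}}$ for formulas of length $L$ (see [9]). Theorems 1 and 2 themselves are unconditional.

### Method and credit

We express connectivity by Laplacian determinants, following Bodlaender, Cygan, Kratsch and Nederlof [10], who evaluate such expressions by dynamic programming. Our matrices have a bounded-degree support. This lets us replace the tables by a Laplace expansion along separators.

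A separator written as a list costs an extra factor $\log n$ in space, and the subproblems are too large to store at all. We show that a good separator always has a name of $O(n^{1-1/d})$ bits that can be decoded from the graph alone in polylogarithmic space. All other data are recomputed on demand.

Guessing a separator from a sparse sample is in the spirit of Feige and Mahdian [11]. Saving space by evaluating polynomials modulo primes follows [12, 13]. Theorem 2 is a weighted form of the spectral approach of Spielman and Teng [14]. The partition and the local sparsity of solutions come from [2]. For cycles we adapt an exchange argument of Ito and Kadoshita [15] and the use of highly connected pieces in [3, 16].

## 2. Preliminaries

Hidden constants depend on $d,\beta,r$ and the constants of the partition.

Call a function *easy* if it has polynomial output length and is computable deterministically in space $\log^{O(1)}n$, given read access to its arguments and to the input. We use the following standard facts.

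- Distances and connected components in a graph are easy [17].
- There is an easy function that returns a maximal independent set of a graph. Indeed, this problem is in uniform NC [18], and uniform NC can be simulated in polylogarithmic space [19].
- A fixed easy function can be iterated $O(\log n)$ times in polylogarithmic space, provided all intermediate results obey one polynomial length bound. One recomputes each intermediate bit whenever it is read. Likewise, a composition of constantly many easy functions is easy.

### The partition

**Lemma 3** (essentially [2]). For $G\in\mathcal G(d,\beta)$, a $\kappa$-partition with $\kappa=O(1)$ and with $G_{\mathcal P}$ of bounded degree is easy to compute. Such a partition can also be computed in polynomial time.

*Proof.* Take a maximal independent set $\{a_1,\dots,a_m\}$, using the easy function above or the greedy algorithm, respectively. Let $V_i$ consist of $a_i$ and all vertices whose first neighbour in this set is $a_i$. Each part is connected.

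The centres of $V_i$ lie within distance $2\beta$ of $c_{a_i}$. They are covered by $O(1)$ cubes of diameter 1, and the vertices with centres in one such cube form a clique. The points $c_{a_i}$ are pairwise more than 1 apart, and adjacent parts satisfy $|c_{a_i}-c_{a_j}|\le6\beta$. A volume argument bounds the degree. ∎

From now on, $\mathcal P=(V_1,\dots,V_m)$ is any $\kappa$-partition with $\kappa=O(1)$ and $G_{\mathcal P}$ of bounded degree. For Theorem 1 it is the easy partition of Lemma 3, and it is never stored.

Let $H$ be the graph on $[m]$ joining distinct nodes at distance at most $r$ in $G_{\mathcal P}$. We take $r=1$ except for $r$-domination. The maximum degree $\Delta$ of $H$ is $O(1)$. Write $N[S]$ for the closed neighbourhood of $S$ in $H$, and $N^k[S]$ for the set of nodes within distance $k$ of $S$.

For the analysis, split each part into at most $\kappa$ disjoint cliques, called *cells*. Each cell has edges to at most $\Delta_0=\kappa(\Delta+1)$ other cells. The algorithms do not know the cells.

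### Weights

Put
$$\omega_i=\lceil\log_2(1+|V_i|)\rceil,\qquad w_i=\sum_{j\in N^3[i]}\omega_j,\qquad g(u)=n^{1/4}u^{3/4-1/d}.$$
Weights of sets are sums. Since $\omega_i^4=O(|V_i|)$ and $H$ has bounded degree, $\sum_i w_i^4=O(n)$. By Hölder's inequality, every set $U$ of $u$ nodes satisfies
$$w(U)=O(n^{1/4}u^{3/4}),\qquad \sum_{i\in U}w_i^2=O(\sqrt{nu}).\tag{1}$$

For $1\le u\le n$ we have $g(u)\ge\max(u^{1-1/d},n^{1/4})$. Also $3/4-1/d>0$. Hence, for every sequence $u_1,u_2,\dots$ that starts at $n$ or below and decreases by a fixed factor at each step,
$$\sum_j g(u_j)=O(g(n))=O(n^{1-1/d}).\tag{2}$$

The only further geometric fact we need is the following.

**Lemma 4.** There are constants $\eta>0$ and $u_0$ such that every set $U$ of $u\ge u_0$ nodes contains sets $A,B$ with
$$|A|,|B|\ge \frac{u}{4d}\qquad\text{and}\qquad \operatorname{dist}_H(A,B)\ge\eta u^{1/d}\ge5 .$$

*Proof.* Let $p_i$ be the centre of any object in $V_i$. A shortest path in $G[V_i]$ has at most two vertices per cell, so $G[V_i]$ has diameter less than $2\kappa$. Thus $|p_i-p_j|=O(1)$ for every edge $ij$ of $H$.

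A cube of diameter 1 contains at most $\Delta+1$ of the points $p_i$, because their parts are pairwise adjacent. Therefore a box with longest side $L$ contains $O((L+1)^d)$ of them.

For each coordinate $k$, sort $U$ by the $k$-th coordinate of $p_i$. Let $A_k$ and $B_k$ be the first and last $\lceil u/(4d)\rceil$ nodes. Let $x_k$ be the largest $k$-th coordinate in $A_k$, and $y_k$ the smallest in $B_k$. The box $\prod_k[x_k,y_k]$ contains the points of at least $u/2-2d$ nodes. For large $u$, some $k$ therefore has $y_k-x_k=\Omega(u^{1/d})$. Take $A=A_k$ and $B=B_k$. The claim follows because edges have bounded length. ∎

## 3. Separators without geometry

### 3.1 Separators with short names

**Lemma 5.** There is an easy function $(U,z)\mapsto S(U,z)\subseteq U$ with the following property. If $H[U]$ is connected and has $u\ge1$ nodes, then for some string $z$ of $O(u^{1-1/d})$ bits, the set $S=S(U,z)$ satisfies:

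- $w(S)=O(g(u))$;
- every component of $H[U\setminus S]$ has at most $(1-\frac1{4d})u$ nodes.

*Proof.* If $u<u_0$, take $S=U$ and use (1). Otherwise let $\rho=\lfloor\eta u^{1/d}/5\rfloor\ge1$. All distances below are measured in $H[U]$, so they are at least the distances in $H$.

Let $Y\subseteq U$ be a maximal set of nodes at pairwise distance greater than $2\rho$. It is a maximal independent set in a power of $H[U]$, so we can take it to be an easy function of $U$. Every node of $U$ is within distance $2\rho$ of $Y$.

The balls of radius $\rho$ around the nodes of $Y$ are disjoint. Each has more than $\rho$ nodes, because $H[U]$ is connected and, by Lemma 4, has diameter at least $5\rho$. Hence $|Y|\le u/\rho=O(u^{1-1/d})$.

The string $z$ encodes a subset $Y'\subseteq Y$, with one bit per node of $Y$, and an integer $t$ with $2\rho<t\le3\rho$. Define
$$S(U,z)=\{i\in U:\operatorname{dist}(i,Y')=t\}.$$
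This function is easy.

Take $A,B$ from Lemma 4, and let $Y'$ consist of the nodes of $Y$ within distance $2\rho$ of $A$. Nodes of $A$ are at distance at most $2\rho$ from $Y'$. Nodes of $B$ are at distance at least $3\rho$ from $Y'$.

For any allowed $t$, a component of $H[U\setminus S]$ lies entirely at distance less than $t$ from $Y'$, or entirely at distance greater than $t$. In the first case it misses $B$, and in the second it misses $A$. This gives the size bound. The $\rho$ choices of $t$ give disjoint sets, so one has weight at most $w(U)/\rho=O(g(u))$, by (1). ∎

We can find such a name in space $O(g(u))$: try all strings, and keep the first one of least weight among those that satisfy the size bound.

### 3.2 Separators in polynomial time

**Lemma 6.** Let $H[W]$ be connected, with $v\ge u_0$ nodes. In polynomial time one can find $X\subseteq W$ with $0<|X|\le v/2$ such that $\partial X=(N[X]\setminus X)\cap W$ satisfies
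$$w(\partial X)=O\big(|X|\,g(v)/v\big).$$

*Proof.* For an edge $ij$ of $H[W]$ put $c_{ij}=w_i+w_j$. For $f\in\mathbb R^W$ define
$$\mathcal E(f)=\sum_{ij\in E(H[W])}c_{ij}^2(f_i-f_j)^2,\qquad \mathcal V(f)=\min_{a\in\mathbb R}\sum_{i\in W}(f_i-a)^2 .$$
The minimum $\theta$ of $\mathcal E(f)/\mathcal V(f)$ over nonconstant $f$ is the second smallest eigenvalue of the Laplacian $L$ with edge weights $c_{ij}^2$.

Take $A,B\subseteq W$ from Lemma 4 and test with $f_i=\operatorname{dist}_{H[W]}(i,A)$. By (1), $\mathcal E(f)=O(\sqrt{nv})$. Since $f=0$ on $A$ and $f\ge\eta v^{1/d}$ on $B$, we have $\mathcal V(f)=\Omega(v^{1+2/d})$. Thus
$$\theta=O\big((g(v)/v)^2\big).$$

Compute a nonconstant rational vector $f$ with $\mathcal E(f)\le2\theta\,\mathcal V(f)$. This takes deterministic polynomial time. Indeed, $L$ has polynomially bounded integer entries and $\theta\ge v^{-2}$ by connectivity. So polynomially many exact power iterations of $(1+\operatorname{tr}L)I-L$ suffice, starting from each vector $e_i-\mathbf 1/v$ and keeping the best result.

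Subtract a median from $f$. Its positive and negative parts $f^+,f^-$ then have supports of size at most $v/2$, and
$$\mathcal E(f^+)+\mathcal E(f^-)\le\mathcal E(f),\qquad \|f^+\|^2+\|f^-\|^2\ge\mathcal V(f).$$
So one of them, say $h$, is nonzero and satisfies $\mathcal E(h)\le2\theta\|h\|^2$.

For $t\ge0$ let $X_t=\{i:h_i^2>t\}$. Then $\int_0^\infty|X_t|\,dt=\|h\|^2$. By Cauchy–Schwarz,
$$\int_0^\infty w(\partial X_t)\,dt\le\sum_{ij}c_{ij}|h_i^2-h_j^2|\le\sqrt{\mathcal E(h)}\,\sqrt{2\Delta}\,\|h\|\le2\sqrt{\Delta\theta}\,\|h\|^2 .$$
Hence some nonempty $X_t$ has $w(\partial X_t)\le2\sqrt{\Delta\theta}\,|X_t|$. There are at most $v$ such sets, and we return the one with the best ratio. ∎

**Proof of Theorem 2.** Here $H=G_{\mathcal P}$. Let $H[U]$ be connected, with $u$ nodes. We first find $S\subseteq U$ with $w(S)=O(g(u))$ such that all components of $H[U\setminus S]$ have at most $u/2$ nodes.

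If $u<2u_0$, take $S=U$. Otherwise start with $S=\emptyset$. While $H[U\setminus S]$ has a component $W$ with more than $u/2$ nodes, apply Lemma 6 to $W$ and add $\partial X$ to $S$.

After a round, $X$ is a union of components with at most $u/2$ nodes, and it is never touched again. The sets $X$ of different rounds are therefore disjoint, and there are at most $u$ rounds. Each round adds weight $O(|X|g(u)/u)$, so $w(S)=O(g(u))$.

Arrange $S$ as a path, recurse on the components of $H[U\setminus S]$, and attach their trees below the last node of the path. Doing this for every component of $H$ gives a treedepth decomposition in polynomial time. Since $w_i\ge\log(1+|V_i|)$, its weighted depth is $O(n^{1-1/d})$ by (2). ∎

## 4. Summing determinants in small space

A *labelling* $\sigma$ assigns to each node $i$ a bit string $\sigma_i$ of length $\ell_i=c\cdot\omega(N[i])$, for a fixed integer $c$. A label can thus name any fixed number of vertices from the parts $V_j$ with $j\in N[i]$. It names a vertex by the rank of $j$ in $N[i]$ and the rank of the vertex in $V_j$. Bounded degree gives
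$$\sum_i\ell_i=O(n),\qquad\sum_{i\in N^2[S]}\ell_i=O(w(S))\quad\text{for all }S\subseteq[m].\tag{3}$$

A quantity is *local at $i$* if it is an easy function of $i$ and the labels on $N[i]$.

Fix a constant $q$. We consider matrices with rows and columns indexed by $[m]\times[q]$, in lexicographic order. The index $(i,a)$ lies *over* $i$. A position is *admissible* if its row and column lie over equal or adjacent nodes. A matrix $M(\sigma)$ is *local* if it vanishes outside the admissible positions and every row over $i$ is local at $i$.

**Proposition 7.** Let $p\le n^{O(1)}$ be prime and let $M(\sigma)$ be a local matrix over $\mathbb F_p$. Then $\sum_\sigma\det M(\sigma)$ can be computed deterministically in space $O(n^{1-1/d})$.

*Proof.* **Subproblems.** A subproblem $(U,\tau,R,C)$ consists of:

- a set $U$ of nodes;
- a labelling $\tau$ of a set $T$ of nodes with $N[U]\subseteq U\cup T$;
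- sets $R,C\subseteq U\times[q]$ of equal size.

Its value is
$$F(U,\tau,R,C)=\sum_{\sigma\text{ labelling }U\setminus T}\det M(\tau\cup\sigma)[R,C].$$
This is well defined, since rows over $U$ depend only on labels in $N[U]$. The empty determinant is 1.

The matrix $M$ is block diagonal over the components of $H$, and each block depends only on the labels of its component. The required sum is therefore the product of $F(U,\emptyset,U\times[q],U\times[q])$ over the components $U$. In every call below, $H[U]$ is connected.

**The recurrence.** Take $S\subseteq U$ from Lemma 5, and let $U_1,\dots,U_k$ be the components of $H[U\setminus S]$. Put $T'=T\cup(N^2[S]\cap U)$.

For a set $\pi\subseteq R\times C$ of positions, let $R_h$ and $C_h$ be the elements of $R$ and $C$ over $U_h$ that $\pi$ does not use. Call $\pi$ a *pattern* if:

1. its positions are admissible, and no two share a row or a column;
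2. each of its positions has its row or its column over $S$;
3. it uses every row of $R$ over $S$ and every column of $C$ over $S$;
4. $|R_h|=|C_h|$ for all $h$.

The sign of a bijection between ordered sets is $-1$ to the power of its number of inversions. Let $\epsilon(\pi)$ be the sign of the bijection $R\to C$ that extends $\pi$ by the increasing bijections $R_h\to C_h$. This sign does not depend on any labels. We claim that
$$\det M[R,C]=\sum_{\pi}\epsilon(\pi)\prod_{(x,y)\in\pi}M_{xy}\ \prod_{h=1}^k\det M[R_h,C_h],\tag{4}$$
where the sum is over patterns.

To see this, consider a bijection $R\to C$ that uses only admissible positions. Let $\pi$ consist of its positions with row or column over $S$. Every other position has its row and column over the same component $U_h$. So the bijection decomposes uniquely into the pattern $\pi$ and bijections $R_h\to C_h$. Conversely, any pattern and any such bijections combine to a bijection $R\to C$. Its sign is $\epsilon(\pi)$ times the product of the signs of the bijections $R_h\to C_h$. Grouping the Leibniz expansion by $\pi$ proves (4).

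A row used by $\pi$ lies over some $i\in N[S]\cap U$, and
$$N[i]\subseteq N^2[S]\cap N[U]\subseteq T'.$$
So the entries at $\pi$ are determined by the labels on $T'$. Moreover $N[U_h]\subseteq U_h\cup T'$, and the sets $U_h\setminus T'$ partition $U\setminus T'$. Summing (4) over labels gives
$$F(U,\tau,R,C)=\sum_{\tau'}\sum_\pi\epsilon(\pi)\prod_{(x,y)\in\pi}M(\tau')_{xy}\ \prod_{h=1}^kF(U_h,\tau',R_h,C_h),\tag{5}$$
where $\tau'$ ranges over the extensions of $\tau$ to $T'$.

We evaluate (5) depth first. When $S=U$ there are no recursive calls. By Lemma 5 the depth is $O(\log n)$.

**Space.** A call with $|U|=u$ stores only the following *frame*:

- the name $z$ of $S$, which takes $O(u^{1-1/d})$ bits;
- the current labels on $T'\setminus T$, concatenated in node order, which take $O(w(S))$ bits by (3);
- the current pattern, which takes $O(|S|)$ bits;
- the least node of the current component $U_h$, a running sum and a running product, which take $O(\log n)$ bits.

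To encode the pattern, go through the rows of $R$ and the columns of $C$ over $S$ in order. For each, record the rank of its partner among its at most $q(\Delta+1)$ admissible partners. Each pattern has exactly one code. We enumerate all strings of the appropriate length and skip those that do not encode a pattern.

Since $|S|\le w(S)=O(g(u))$, a frame has $O(g(u))$ bits. The search for $z$ fits in the same bound. By (2), all frames on the stack take $O(n^{1-1/d})$ bits together.

The arguments $(U,\tau,R,C)$ are not stored. The arguments of a child call are a fixed easy function of the arguments and the frame of its parent. Their length is bounded by a fixed polynomial in $n$. As the depth is $O(\log n)$, any bit of the current arguments can be recomputed from the stack in polylogarithmic space. Given this access, it is easy to test a pattern, count inversions, evaluate an entry and find the next component. The total space is $O(n^{1-1/d})$. ∎

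## 5. Local constraints with connectivity

A *local specification* consists of the following data.

- **Tests.** Each node $i$ has a test, local at $i$. A labelling is *valid* if it passes all tests.
- **Costs.** Each node $i$ has a vector $\gamma_i(\sigma)$, local at $i$, of a fixed number of polynomially bounded nonnegative integers. Put $\gamma(\sigma)=\sum_i\gamma_i(\sigma)$.
- **Graphs.** Each valid labelling defines two simple graphs $\Gamma_1(\sigma)$ and $\Gamma_2(\sigma)$, possibly empty, on subsets of $[m]\times[q]$. Their edges join indices over equal or adjacent nodes. The vertices over $i$ and their lists of neighbours are local at $i$.

Let $\operatorname{cc}(\Gamma)$ be the number of components of $\Gamma$. We regard the empty graph as connected.

**Theorem 8.** Given a local specification, a vector $t$ and integers $k_1,k_2$, one can decide deterministically in space $O(n^{1-1/d})$ whether some valid $\sigma$ satisfies
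$$\gamma(\sigma)=t,\qquad\operatorname{cc}(\Gamma_1(\sigma))\le k_1,\qquad\operatorname{cc}(\Gamma_2(\sigma))\le k_2 .$$
The condition on $\Gamma_2$ may be replaced by the condition that $\Gamma_2$ is a forest.

*Proof.* The Laplacian $L(\Gamma)$ is a positive semidefinite integer matrix whose kernel has dimension $\operatorname{cc}(\Gamma)$. Thus $\det(yI+L(\Gamma))$ has nonnegative integer coefficients, and its lowest nonzero term has degree $\operatorname{cc}(\Gamma)$. With one variable for each coordinate of $\gamma$, define
$$\Phi(\mathbf x,y_1,y_2)=\sum_{\sigma\text{ valid}}\mathbf x^{\gamma(\sigma)}\prod_{j=1}^2\det\big(y_jI+L(\Gamma_j(\sigma))\big).$$
No cancellation occurs between labellings. So the answer is yes exactly when the coefficient of $\mathbf x^ty_1^{e_1}y_2^{e_2}$ is nonzero for some $e_1\le k_1$ and $e_2\le k_2$.

**Evaluation.** Fix a prime $p\le n^{O(1)}$ and values in $\mathbb F_p$ for the variables. Form a block diagonal matrix $M(\sigma)$ with three blocks.

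The first two blocks are $y_jI+L(\Gamma_j(\sigma))$, each padded to the index set $[m]\times[q]$ by a diagonal 1 for every absent vertex. Their rows are computed by the local rules. A row is set to zero if its local data are malformed, which can happen only for invalid $\sigma$.

The third block is diagonal, with one entry over each node $i$. This entry is $\mathbf x^{\gamma_i(\sigma)}$ if the test at $i$ passes, and 0 otherwise.

After reordering rows and columns in the same way, $M(\sigma)$ is a local matrix with $2q+1$ indices per node. Its determinant is the summand of $\Phi$ when $\sigma$ is valid, and 0 otherwise. Proposition 7 therefore evaluates $\Phi$ at the chosen point.

**Coefficients.** The polynomial $\Phi$ has a constant number $s$ of variables, and degree at most $D=n^{O(1)}$ in each. For a prime $p>D+1$ and an exponent vector $e\in\{0,\dots,D\}^s$, the corresponding coefficient is congruent modulo $p$ to
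$$(-1)^s\sum_{a\in(\mathbb F_p^*)^s}a_1^{-e_1}\cdots a_s^{-e_s}\,\Phi(a).$$
This follows because $\sum_{a\in\mathbb F_p^*}a^j$ equals $-1$ when $p-1$ divides $j$, and 0 otherwise. Computing the sum needs $O(\log n)$ additional bits.

By (3) there are $2^{O(n)}$ labellings. Each $\Gamma_j$ has $O(n)$ vertices and bounded degree, so $\det(I+L(\Gamma_j))\le2^{O(n)}$. Hence all coefficients of $\Phi$ are at most $2^{bn}$ for an integer constant $b$. A nonzero coefficient is therefore nonzero modulo one of the first $bn+1$ primes above $D+1$. These primes are polynomially bounded. We try them all, for all relevant $e_1,e_2$, reusing space.

**Forests.** A graph is a forest exactly when $\operatorname{cc}(\Gamma)\le|V(\Gamma)|-|E(\Gamma)|$. Add two cost coordinates that count the vertices of $\Gamma_2$ and the sum of their degrees. Try all their possible values $a$ and $2a'$, with $k_2=a-a'$. ∎

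A halting deterministic machine with $O(n^{1-1/d})$ bits of work space runs in time $2^{O(n^{1-1/d})}$. To prove Theorem 1, it remains to give local specifications. The test at $i$ will always reject a string $\sigma_i$ that is not of the prescribed form. It does not matter if a solution has several encodings.

## 6. Vertex-set problems

In Steiner Tree we are given terminals $K$ and seek a smallest $X\supseteq K$ with $G[X]$ connected. In the connected version of a problem, the solution $X$ must also induce a connected graph.

**Lemma 9.** $G[X]$ is connected if and only if there is a set $Z\subseteq X$ such that:

1. $|Z\cap V_i|\le\kappa(\Delta_0+1)$ for all $i$;
2. every vertex of $X\setminus Z$ has a neighbour in $Z$;
3. $G[Z]$ is connected.

*Proof.* Conditions 2 and 3 imply that $G[X]$ is connected.

Conversely, put into $Z$ one vertex of $X$ from every cell that $X$ meets. For every pair of cells joined by an edge of $G[X]$, also add the ends of one such edge. Each cell contributes at most $\Delta_0+1$ vertices, which gives condition 1. Conditions 2 and 3 hold because cells are cliques, $Z$ meets the same cells as $X$, and $G[Z]$ joins the same pairs of cells as $G[X]$. ∎

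**Lemma 10** (cf. [2]). Every feasible instance of a problem in items 1–3 of Theorem 1 has an optimal solution $X$ such that the following set has $O(1)$ vertices in every part:

- $X$, for Independent Set and (Connected) $r$-Dominating Set;
- $X\setminus K$, for Steiner Tree;
- $V(G)\setminus X$, for the remaining problems.

*Proof.* An independent set has at most one vertex per cell. An induced forest or induced bipartite graph has at most two. This handles Independent Set and the last case.

For Steiner Tree, apply Lemma 9 to an optimal $X$. Then $K\cup Z\subseteq X$ is also a solution, and it has the required form.

For domination, let $X$ be optimal and suppose that $|X\cap Q|>2\Delta_0+1$ for some cell $Q$. Form a set $W$ from one vertex of $Q$ and, for every cell $Q'$ adjacent to $Q$, both ends of one edge between $Q$ and $Q'$. Then $|W|\le2\Delta_0+1$, the graph $G[W]$ is connected, and $N_G[Q]\subseteq N_G[W]$.

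Put $X'=(X\setminus Q)\cup W$, so that $|X'|<|X|$. A vertex within distance $r$ of $Q$ is within distance $r-1$ of $N_G[Q]$, and hence within distance $r$ of $W$. Thus $X'$ is $r$-dominating. If $G[X]$ is connected, every component of $G[X\setminus Q]$ meets $N_G[Q]\subseteq N_G[W]$, so $G[X']$ is connected too. In both versions this contradicts optimality. ∎

**Proof of Theorem 1, items 1–3.** The label $\sigma_i$ lists the $O(1)$ vertices of $V_i$ specified in Lemma 10. This determines $X\cap V_i$, and the cost at $i$ is $|X\cap V_i|$. We impose the following conditions.

- **Independent Set, Vertex Cover.** Node $i$ checks all edges with an end in $V_i$.
- **Odd Cycle Transversal.** The label also gives a 2-colouring of $V_i\setminus X$. Node $i$ checks that no edge of $G-X$ with an end in $V_i$ is monochromatic.
- **$r$-Dominating Set.** Node $i$ checks that each vertex of $V_i$ is within distance $r$ of $X$. All possible dominators lie in parts indexed by $N[i]$.
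- **Feedback Vertex Set.** We require $\Gamma_2=G-X$ to be a forest.
- **Steiner Tree and all connected versions.** The label also lists a set $Z\cap V_i\subseteq X$ of at most $\kappa(\Delta_0+1)$ vertices. Node $i$ checks condition 2 of Lemma 9 for the vertices of $V_i$. We require $\Gamma_1=G[Z]$ to have at most one component.

In each auxiliary graph, the $a$-th vertex of the relevant list at $i$ is identified with $(i,a)$. Unused auxiliary graphs are empty. All these data are local.

Every labelling that meets the conditions describes a feasible solution. By Lemmas 9 and 10, some such labelling describes an optimal one. Applying Theorem 8 to each possible cost gives the optimum.

To construct a solution, fix the labels one at a time. For each node, try its polynomially many labels, and use Theorem 8 to check that an optimal labelling extending the current choices exists. The fixed labels are enforced by the tests, and they occupy $O(n)$ bits by (3). ∎

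## 7. Cycle Cover and Hamiltonicity

Let $T$ be empty or a set of two vertices. A *factor* of a graph whose vertex set contains $T$ is a spanning subgraph in which the vertices of $T$ have degree 1 and all others have degree 2.

For $T=\emptyset$, factors are cycle covers, and connected factors are Hamiltonian cycles. For $|T|=2$, connected factors are Hamiltonian paths with ends $T$, and we can try all pairs $T$. It therefore suffices to decide whether $G$ has a factor with at most $k$ components.

Since the cells are unknown, we need a certificate that can be checked without them. A graph is *$s$-connected* if it has more than $s$ vertices and remains connected after deleting any fewer than $s$ vertices. We use the following theorem.

**Theorem** (Chvátal and Erdős [20]). If an $s$-connected graph has no independent set of size $s$, then any two distinct vertices are the ends of a Hamiltonian path.

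For $Z\subseteq V(G)$, call the components of the graphs $G[V_i\setminus Z]$ *pieces*. Every part contains at most $\kappa$ pieces.

A *skeleton* is a set $Z\supseteq T$ together with a factor $F$ of $G[Z]$ such that:

- **(S1)** every piece is $(\kappa+1)$-connected;
- **(S2)** the pieces can be assigned distinct edges of $F$ as follows: if a piece $P\subseteq V_i$ receives the edge $xy$, then $x,y\in V_i$, and there are distinct $x',y'\in P$ with $xx',yy'\in E(G)$.

**Lemma 11.** Let $Y$ be a subset of a part, and suppose that $Y$ meets at most $j$ cells, where $j\geq 1$. There is a set $W\subseteq Y$ with $|W|\le(2j-1)(\kappa+1)$ such that every component of $G[Y\setminus W]$ is $(\kappa+1)$-connected.

*Proof.* We use induction on $j$. If $|Y|\le\kappa+1$, take $W=Y$. If $G[Y]$ is $(\kappa+1)$-connected, take $W=\emptyset$.

Otherwise, deleting at most $\kappa$ vertices splits $Y$ into two nonempty sets with no edge between them. No cell meets both sets. They therefore meet $j_1,j_2\ge1$ cells, with $j_1+j_2\le j$. Apply induction to both. The total number of deleted vertices is at most
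$$\kappa+(2j_1-1)(\kappa+1)+(2j_2-1)(\kappa+1)\le(2j-1)(\kappa+1).\qquad∎$$

**Lemma 12.** There is a constant $q$ such that $G$ has a factor with at most $k$ components if and only if it has a skeleton $(Z,F)$ with $\operatorname{cc}(F)\le k$ and $|Z\cap V_i|\le q$ for all $i$.

*Proof.* Suppose that a skeleton is given. A piece $P$ has independence number at most $\kappa$. By (S1) and the Chvátal–Erdős theorem, it has a Hamiltonian path from $x'$ to $y'$. Replace its assigned edge $xy$ by $xx'$, this path, and $y'y$. Doing so for every piece gives a factor of $G$ with $\operatorname{cc}(F)$ components.

For the converse, call an edge *crossing* if its ends lie in different cells. Choose a factor $F_0$ of $G$ with the fewest components and, subject to this, the fewest crossing edges. Orient each component as a directed cycle or path.

*Step 1: at most two edges of $F_0$ join any two cells.* Otherwise there are distinct cells $Q,Q'$ and two arcs $a\to a'$ and $b\to b'$ with $a,b\in Q$ and $a',b'\in Q'$. The four vertices are distinct.

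The edge $ab$ is not in $F_0$, because the arcs leaving $a$ and $b$ both go to $Q'$. Similarly $a'b'$ is not in $F_0$. Replacing $aa',bb'$ by $ab,a'b'$ therefore gives another factor.

If the two arcs lie in the same component, this exchange reverses a segment and keeps the component connected. If they lie in different components, at least one of those is a cycle, and the exchange merges them. In either case the number of components does not increase and the number of crossing edges decreases. This contradicts the choice of $F_0$.

*Step 2: choosing $Z$.* Each cell contains at most one entire cycle of $F_0$, since two cycles in a clique can be merged. Let $Z_0$ consist of $T$, the ends of all crossing edges of $F_0$, and three vertices from every cycle contained in a cell. Then $Z_0$ has at most $2\Delta_0+5$ vertices per cell.

Every cycle of $F_0$ has at least three vertices in $Z_0$. Indeed, a cycle not contained in a cell has at least two crossing edges.

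Apply Lemma 11 to each set $V_i\setminus Z_0$, and add the resulting sets $W$ to $Z_0$. This gives a set $Z$ satisfying (S1), with at most
$$q=\kappa(2\Delta_0+5)+(2\kappa-1)(\kappa+1)$$
vertices in every part.

*Step 3: constructing $F$.* Remove the vertices outside $Z$ one at a time. Such a vertex $v$ has two neighbours $x,y$ in the current factor, both in its own cell. They are not adjacent in the current factor, because every cycle retains three vertices of $Z_0$. Replace the path $xvy$ by the edge $xy$ of $G$.

This operation preserves all other degrees, the number of components and the set of crossing edges. At the end we have a factor $F$ of $G[Z]$ with $\operatorname{cc}(F)=\operatorname{cc}(F_0)$.

*Step 4: verifying (S2).* If a cell $Q$ is not contained in $Z$, the last removal in $Q$ creates an edge inside $Q$, and this edge survives in $F$.

A piece $P$ has more than $\kappa$ vertices, so it has two vertices $x',y'$ in a common cell $Q$. Assign to $P$ an edge $xy$ of $F$ inside $Q$. The edges $xx'$ and $yy'$ exist because $Q$ is a clique. A cell meets at most one piece, so different pieces receive different edges. ∎

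**Proof of Theorem 1, item 4.** The label $\sigma_i$ lists the at most $q$ vertices of $Z\cap V_i$ and, for each of them, its neighbours in $F$. Node $i$ checks that:

- $T\cap V_i\subseteq Z$;
- each listed vertex has the required number of distinct neighbours;
- each listed edge belongs to $G$ and is also listed at its other end;
- (S1) and (S2) hold for the pieces in $V_i$.

Condition (S1) is easy: try all deletions of at most $\kappa$ vertices and test connectivity. Condition (S2) is easy because it asks for only constantly many vertices and edges inside $V_i$. Edges assigned in different parts are automatically distinct. Thus all tests are local.

The valid labellings describe exactly the skeletons with at most $q$ vertices per part. Take $\Gamma_1=F$ and $k_1=k$. Lemma 12 and Theorem 8 complete the proof. ∎
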